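# Bounding the circumference without transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldblatt axiomatised the modal logic of finite transitive frames with no cycle longer than $n$. We remove the transitivity assumption: for every $n$ we give a finite axiomatisation of the logic of all finite directed graphs of circumference at most $n$, in the language with $\Diamond$ and the reachability modality $\Diamond^*$. In the basic language, we prove that every cofinal subframe logic containing $\Diamond^{m+1}p\to\Diamond p\vee p$ has the finite model property. This extends the theorems of Goldblatt, Fine, Zakharyaschev and Bezhanishvili–Ghilardi–Jibladze, and removes the canonicity assumption from a theorem of Kudinov and Shapirovsky. We also give a 3-transitive subframe logic without the finite model property.

## 1. Introduction

A *cycle* of length $\ell\ge1$ in a frame $(W,R)$ consists of $\ell$ distinct points with $x_0R\cdots Rx_{\ell-1}Rx_0$. A frame has *circumference at most $n$* if it has no cycle longer than $n$. Let $\mathcal C_n$ be the class of all finite frames of circumference at most $n$. We abbreviate "finite model property" to FMP.

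### Known results

Goldblatt [8] proved that the logic of the *transitive* members of $\mathcal C_n$ is $\mathsf{K4}$ plus one axiom $\mathbb C_n$. He also proved that this logic is decidable, and that each of its algebras embeds into an ultraproduct of finite ones. Topological completeness is treated in [9].

These are subframe logics. All subframe logics above $\mathsf{K4}$ have the FMP (Fine [7]), as do all cofinal subframe logics above $\mathsf{K4}$ (Zakharyaschev [16]). Bezhanishvili, Ghilardi and Jibladze [2] extended both results to weakly transitive logics. That is the case $m=1$ of
$$\mathsf{wK4}_m=\mathsf K+\Diamond^{m+1}p\to\Diamond p\vee p .$$

For $m>1$, Kudinov and Shapirovsky [11] proved the FMP for the *canonical* subframe extensions of $\mathsf{wK4}_m$. Dvorkin [6] treated further base logics, including analogues of the Gödel–Löb logic, and their extensions by canonical subframe axioms. Axioms bounding the circumference are not canonical: they hold in all finite strict chains and fail in the presence of an infinite strictly ascending one.

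A logic is *$m$-transitive* if it contains $\Diamond^{m+1}p\to\bigvee_{i\le m}\Diamond^ip$. It is recorded as open in [11] whether all $m$-transitive subframe logics have the FMP when $m>1$.

With no form of transitivity, the basic modal logic of $\mathcal C_n$ is just $\mathsf K$, which is complete for finite trees. The modality $\Box^*$ that occurs in Goldblatt's axiom must then be taken as primitive. In that language the case $n=0$ is essentially the known logic of finite trees (see [4]). I know of no earlier axiomatisation for any $n\ge2$. The filtration method of [10] does not apply, since filtration creates long cycles.

### New results

Interpret $\Diamond^*$ by the reflexive transitive closure $R^*$. Let $\mathsf K^*$ be the normal bimodal logic with Segerberg's axioms
$$\Diamond^*p\leftrightarrow p\vee\Diamond\Diamond^*p,\qquad \Box^*(\Diamond p\to p)\to(\Diamond^*p\to p).$$
The second is the *induction axiom*.

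For a finite alphabet $C$, let $I_n(C)$ be the set of words $u=u_0\cdots u_n$ with $n+1$ distinct letters. Write $u\rhd v$ if $u_1\cdots u_n=v_0\cdots v_{n-1}$. Take a variable $p_u$ for each $u\in I_n(\{1,\dots,k\})$, and put
$$\theta_{n,k}=\bigwedge_{u_0\ne v_0}\neg(p_u\wedge p_v)\ \wedge\ \bigwedge_u\Big(p_u\to\Diamond\bigvee_{u\rhd v}p_v\Big).$$
Write $\Diamond^{<n}p=\bigvee_{0\le i<n}\Diamond^ip$. Our axioms are
$$\mathrm{Cyc}_{n,k}:\quad \Box^*\theta_{n,k}\to\neg\bigvee_up_u,$$
$$\mathrm{Ret}_n:\quad p\to\Diamond^*\big(p\wedge\Box(\Diamond^*p\to\Diamond^{<n}p)\big).$$
Set $k_n=4(n+1)^2(n!)^{2n}$, $\mathrm{Cyc}_n=\mathrm{Cyc}_{n,k_n}$, and
$$\mathsf{Circ}_n=\mathsf K^*+\mathrm{Cyc}_n+\mathrm{Ret}_n .$$

**Theorem A.** Let $n\ge0$.

1. $\mathsf{Circ}_n$ is the logic of $\mathcal C_n$. A finite frame validates it if and only if the frame lies in $\mathcal C_n$.
2. $\mathsf{Circ}_n$ is decidable in exponential time.
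3. Every $\mathsf{Circ}_n$-algebra embeds into an ultraproduct of complex algebras of members of $\mathcal C_n$.

The second theorem is in the basic language. The *relativisation* of a modal algebra to an element $a$ is the interval $[0,a]$ with the operator $b\mapsto a\wedge\Diamond b$. A logic is a *subframe logic* if its algebras are closed under relativisation. Above $\mathsf{wK4}_m$, read $\Diamond^*p$ as $\bigvee_{i\le m}\Diamond^ip$. Of a *cofinal subframe logic* we require only closure under relativisation to elements $a$ with $\Diamond^*a=1$. Kripke completeness is not assumed.

**Theorem B.** Let $m\ge1$.

1. Every cofinal subframe logic containing $\mathsf{wK4}_m$ has the FMP. In particular, every subframe logic containing $\mathsf{wK4}_m$ has it.
2. If $\Lambda$ is such a logic, then $\Lambda+\mathrm{Cyc}_n$ is the logic of the $\Lambda$-frames in $\mathcal C_n$.

Taking $\Lambda=\mathsf{K4}$ gives Goldblatt's logics.

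The last result shows that the direct analogues of Goldblatt's axiom do not suffice for Theorem A, and that $m$-transitivity does not suffice for Theorem B. Let
$$\mathrm G_k:\quad\Box^*\Big(\bigwedge_{i<j<k}\neg(p_i\wedge p_j)\wedge\bigwedge_{i<k}(p_i\to\Diamond p_{(i+1)\bmod k})\Big)\to\neg p_0 .$$

**Proposition C.**

1. For $n\ge2$, the logic $\mathsf K^*+\mathrm{Ret}_n+\{\mathrm G_k:k>n\}$ does not contain $\mathrm{Cyc}_n$.
2. There is a Kripke complete 3-transitive subframe logic without the FMP.

Part 2 answers the question from [11] negatively for all $m\ge3$. We do not settle the case $m=2$.

## 2. Preliminaries

We use Jónsson–Tarski duality [3, Ch. 5]. A modal algebra is the algebra of clopen sets of a *modal space* $(X,R)$. This is a Stone space with a relation such that each $R(x)$ is closed and $\Diamond a=R^{-1}[a]$ is clopen for every clopen $a$. Finite frames are modal spaces. Relativisation corresponds to restriction to a clopen set.

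A *colouring* is a continuous map to a finite set. Paths may repeat points, and the length of a path is its number of edges. We allow the empty frame.

In a $\mathsf K^*$-algebra, $\Diamond^*$ is an $\mathsf{S4}$ operator with $\Diamond a\le\Diamond^*a$. Its dual relation $S$ is therefore a preorder containing $R$, and each $S(x)$ is closed. The relation $S$ may be larger than $R^*$.

Let $Z\subseteq X$ be closed. A *top cluster* of $Z$ is a nonempty set $Q\subseteq Z$ such that $S(y)\cap Z=Q$ for all $y\in Q$. Top clusters are closed. By compactness and Zorn's lemma, $S(x)$ contains a top cluster of $Z$ for every $x\in Z$. This is Fine's maximal point argument [7].

**Lemma 1.** Suppose $X$ has countably many clopen sets. For each clopen $a$ there is a continuous map $f:\Diamond a\to a$ with $xRf(x)$ for all $x\in\Diamond a$.

*Proof.* List the clopen sets as $b_0,b_1,\dots$. Put $a_0(x)=a$. Let $a_{i+1}(x)$ be $a_i(x)\cap b_i$ if this set meets $R(x)$, and $a_i(x)\setminus b_i$ otherwise. By induction, $a_i(x)$ meets $R(x)$ and is locally constant in $x$.

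By compactness, and because the $b_i$ separate points, $R(x)\cap\bigcap_i a_i(x)$ is a singleton $\{f(x)\}$. We have $f(x)\in b_i$ exactly when the first alternative was taken at step $i$, which is a clopen condition. ∎

## 3. A bounded number of colours suffices

Fix $n$. A *system over $C$* in a modal space is a family of clopen sets $(P_u)_{u\in I_n(C)}$, not all empty, such that
$$P_u\cap P_v=\varnothing\ \text{ if }u_0\ne v_0,\qquad P_u\subseteq\Diamond\bigcup_{u\rhd v}P_v .$$

**Lemma 2.**

(a) A $\mathsf K^*$-algebra validates $\mathrm{Cyc}_{n,k}$ if and only if its space has no system over $k$ letters.

(b) A finite frame has a system over some alphabet if and only if it has a cycle longer than $n$.

*Proof.* (a) A system is a refuting valuation. Conversely, given a refuting valuation, intersect the value of each $p_u$ with that of $\Box^*\theta_{n,k}$. The latter set is closed under successors, so the result is a system.

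(b) Given a cycle longer than $n$, use its points as letters. Put $P_u=\{u_0\}$ if $u$ is a segment of the cycle, and $P_u=\varnothing$ otherwise.

Conversely, a system yields an infinite path $x_0Rx_1R\cdots$ and words $u^0\rhd u^1\rhd\cdots$ with $x_i\in P_{u^i}$. For $1\le j\le n$ we have $u^{i+j}_0=u^i_j\ne u^i_0$, so $x_{i+j}\ne x_i$. The first repetition on the path closes a cycle longer than $n$. ∎

The next lemma is what makes the axiomatisation finite. Its proof combines representative families (Monien [14], bounded by linear algebra in the manner of Lovász [13]) with Linial's colour reduction [12].

**Lemma 3.** Suppose $X$ has countably many clopen sets. If $X$ has a system, then it has one over $k_n$ letters.

*Proof.* An alphabet can be enlarged by adding empty sets to the system. It therefore suffices to turn a system $(P_u)$ over $C$, with $|C|=k>k_n$, into a system over $k-1$ letters. Put $d=(n+1)(n!)^n$, so that $k_n=4d^2$.

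Let $P=\bigcup_uP_u$. For $x\in P$ let $F(x)=\{u:x\in P_u\}$, and let $c(x)$ be the common first letter of these words. Both $F$ and $c$ are locally constant.

*Step 1: keep few words at each point.* Call a word *proper* if any two occurrences of the same letter are more than $n$ positions apart. A word $h\in C^n$ *fits* $u\in I_n(C)$ if $hu$ is proper. For example, $u_1\cdots u_n$ fits $u$.

For each value $F$ of $F(x)$, choose an inclusion-minimal $F^\circ\subseteq F$ such that every $h$ fitting a member of $F$ fits a member of $F^\circ$. We claim that
$$|F^\circ|\le n!.\tag{1}$$
Regard the letters as distinct rational numbers. For $h=h_n\cdots h_1$, define
$$g_h(z_1,\dots,z_n)=\prod_{i,j\ge1,\ i+j\le n}(z_j-h_i).$$
All words of $F$ have the same first letter. So if $h$ fits some member of $F$, then it fits $v\in F$ exactly when $g_h(v_1,\dots,v_n)\ne0$.

By minimality, each $u\in F^\circ$ is fitted by a word $h^u$ that fits no other member of $F^\circ$. Evaluating at the members of $F^\circ$ shows that the polynomials $g_{h^u}$ are linearly independent. They have degree at most $n-j$ in $z_j$, so they lie in a space of dimension $\prod_{j=1}^n(n-j+1)=n!$. This proves (1).

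*Step 2: reroute the paths.* By Lemma 1, choose continuous maps $f_u:P_u\to\bigcup_{u\rhd v}P_v$ with $xRf_u(x)$. Let
$$\Omega=\{(h,x)\in C^n\times P: h\text{ fits a member of }F(x)\}.$$
This set is nonempty and clopen in $C^n\times X$. Fix a linear order on $I_n(C)$. For $(h,x)\in\Omega$, let $u$ be the first member of $F(x)^\circ$ fitted by $h$, and put
$$\sigma(h,x)=(h',f_u(x)),$$
where $h'$ consists of the last $n$ letters of $hu_0$.

We check that $\sigma(h,x)\in\Omega$. Choose $v$ with $u\rhd v$ and $f_u(x)\in P_v$. The word $huv_n=hu_0v$ is proper, since two positions at distance at most $n$ lie both in $hu$ or both in $v$. Hence its suffix $h'v$ is proper. So $\sigma$ is a continuous map $\Omega\to\Omega$.

Let $x_j(\omega)$ be the second coordinate of $\sigma^j\omega$. Then $x_j(\omega)Rx_{j+1}(\omega)$. For $1\le j\le n$, the letter $c(x_0(\omega))$ occurs in the first coordinate of $\sigma^j\omega$, so it differs from $c(x_j(\omega))$. For $x\in P$, define
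$$E(x)=\{c(x_j(\omega)):\omega\in\Omega,\ x_0(\omega)=x,\ 1\le j\le n\}.$$
Then $E$ is locally constant and $c(x)\notin E(x)$. By (1), $\sigma$ can move any given point to at most $n!$ different points as $h$ varies. Hence
$$|E(x)|\le\sum_{j=1}^n(n!)^j\le d .$$

*Step 3: recolour.* By Bertrand's postulate there is a prime $q$ with $d<q\le2d$. Then $k>q^2$. Assign to $q^2+1$ of the letters $a\in C$ distinct lines $L_a$ of the affine plane $\mathbb F_q^2$. Assign to each remaining letter $a$ a singleton $L_a$ consisting of a new element.

All these sets lie in a set $C'$ of size $q^2+(k-q^2-1)=k-1$. No $L_a$ is covered by $d$ of the others, because two lines share at most one point. Order $C'$, and define a colouring of $P$ by
$$c'(x)=\min\Big(L_{c(x)}\setminus\bigcup_{b\in E(x)}L_b\Big).$$

For $1\le j\le n$ we have $c(x_j(\omega))\in E(x_0(\omega))$, so $c'(x_j(\omega))\ne c'(x_0(\omega))$. Applying this to each $\sigma^i\omega$ shows that
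$$w(\omega)=c'(x_0(\omega))\cdots c'(x_n(\omega))$$
belongs to $I_n(C')$. Also $w(\omega)\rhd w(\sigma\omega)$.

The sets $P'_u=\{x_0(\omega):w(\omega)=u\}$ are clopen, because $w$ is continuous and $C^n$ is finite. They are not all empty, $c'$ has the constant value $u_0$ on $P'_u$, and $x_0(\omega)Rx_0(\sigma\omega)$. So they form a system over $C'$. ∎

**Corollary 4.** A finite frame validates $\mathrm{Cyc}_n$ if and only if it lies in $\mathcal C_n$. Every member of $\mathcal C_n$ validates $\mathsf{Circ}_n$.

*Proof.* The first statement follows from Lemmas 2 and 3. It remains to check $\mathrm{Ret}_n$.

Let $p$ hold at $x$. Choose an $R^*$-maximal $p$-point $z$ reachable from $x$. If $zRy$ and $y$ reaches a $p$-point, then $y$ reaches $z$ by maximality. A shortest path from $y$ to $z$, together with the edge $zRy$, is a cycle. So that path has length less than $n$. ∎

## 4. Trees with back edges

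An *$n$-tree* is a finite rooted tree, with edges directed from parents to children, together with some *back edges*. A back edge leads from a vertex to its ancestor $i$ levels above, where $0\le i<n$. The case $i=0$ is a loop.

Every $n$-tree lies in $\mathcal C_n$. Indeed, follow a cycle from a vertex $v$ of least depth on it. The cycle descends the tree until its first back edge. That edge cannot end above $v$, so it ends at a vertex already visited, which must be $v$. The cycle therefore has length at most $n$.

**Lemma 5.** Let $X$ be a modal space with no system over any alphabet, let $c:X\to C$ be a colouring, and let $x\in X$. There are an $n$-tree $T$ and a map $\lambda:T\to X$ such that $c(\lambda(\text{root}))=c(x)$ and
$$\{c(\lambda w):v\to w\}=c[R(\lambda v)]\qquad\text{for all }v\in T.\tag{2}$$

*Proof.* Consider the nonempty words over $C$ of length at most $n+1$ with distinct letters. Let $\tau(u)$ be the suffix of $u$ of length $\min(|u|,n)$. Define the *good* words inductively by the following rule:

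> $u$ is good if there is a point $z$, coloured by the last letter of $u$, such that for every $b\in c[R(z)]$, either $b$ occurs in $\tau(u)$ or $\tau(u)b$ is already good.

Call the remaining words *bad*. Thus:

> (∗) If $u$ is bad and $z$ is coloured by its last letter, then $z$ has a successor $y$ such that $c(y)$ does not occur in $\tau(u)$ and $\tau(u)c(y)$ is bad.

Suppose the one-letter word $c(x)$ is bad. For bad $u\in I_n(C)$, let $P_u$ be the clopen set of initial points of paths with colour sequence $u$. For good $u\in I_n(C)$, let $P_u=\varnothing$. Applying (∗) $n$ times shows that $x$ lies in some $P_u$. Applying (∗) at the last point of a path shows that $P_u\subseteq\Diamond\bigcup_{u\rhd v}P_v$. Since also $P_u\subseteq c^{-1}(u_0)$, we have a system, which is a contradiction.

So $c(x)$ is good. Build $T$ starting from a root carrying this word. Each vertex will carry a good word listing the colours along a final segment of its branch.

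If $v$ carries $u$, let $\lambda v$ be a point $z$ that witnesses the rule at the stage when $u$ first becomes good. For each $b\in c[R(z)]$ occurring in $\tau(u)$, add a back edge to the corresponding vertex of the branch. For each other $b\in c[R(z)]$, add a child carrying $\tau(u)b$. The stages decrease along branches, so $T$ is finite. It satisfies (2) by construction. ∎

## 5. Proof of Theorem A

Let $(X,R,S)$ be the space of a countable $\mathsf{Circ}_n$-algebra. Fix a valuation in this algebra and a finite subformula-closed set $\Sigma$. The *type* $t(x)$ of a point is the set of members of $\Sigma$ true at it. In $X$ the modality $\Diamond^*$ is interpreted by $S$. In finite models it is interpreted by reachability.

**Proposition 6.** Some model on a frame in $\mathcal C_n$ has exactly the same set of types as $X$.

*Proof.* Call a type *realised* if it occurs in a model on a frame in $\mathcal C_n$ all of whose types occur in $X$. Since $\mathcal C_n$ is closed under finite disjoint unions, it suffices to show that every type of $X$ is realised.

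Suppose instead that the clopen set $B$ of points with unrealised type is nonempty. Let $Z=\Diamond^*B$, which is closed under $S$-predecessors, and let $Q$ be a top cluster of $Z$. Then $Q$ meets $B$, and every successor of a point of $Q$ lies in $Q$ or outside $Z$. Points outside $Z$ have realised types. We will realise every type occurring in $Q$, which gives a contradiction.

Write $R_Q$ for the restriction of $R$ to $Q$, and $\Diamond_Q$ for its diamond. Each clopen subset $a$ of $Q$ equals $\hat a\cap Q$ for some clopen $\hat a\subseteq Z$ of $X$, and then $\Diamond_Qa=Q\cap\Diamond\hat a$. So $(Q,R_Q)$ is a modal space with countably many clopen sets.

**Step 1: four properties of $Q$.**

**(Q1)** *$Q$ has no system.*

Otherwise, by Lemma 3, it has a system $(P_u)$ over $k_n$ letters. Interpret $p_u$ by $\hat P_u$. Then $\theta_{n,k_n}$ holds on $Q$ and outside $Z$, so $\Box^*\theta_{n,k_n}$ holds on $Q$. This contradicts $\mathrm{Cyc}_n$.

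**(Q2)** *If $a$ is clopen in $Q$, $x\in a$ and $xR_Qy$, then $y\in\Diamond_Q^{<n}a$.*

Otherwise the clopen set $b=a\cap\Diamond_Q(Q\setminus\Diamond_Q^{<n}a)$ is nonempty. Apply $\mathrm{Ret}_n$ to $\hat b$ at a point of $b$. We obtain a point $z\in b$ that lies in $\Box(\Diamond^*\hat b\to\Diamond^{<n}\hat b)$.

This $z$ has a successor $z'\in Q\setminus\Diamond_Q^{<n}a$. Since $z'Sz$, there is a path of length less than $n$ from $z'$ to $\hat b$. The path lies in $S(z')\cap Z=Q$ and ends in $b\subseteq a$, a contradiction.

**(Q3)** *If $a$ is a nonempty proper clopen subset of $Q$, some edge leads from $Q\setminus a$ into $a$.*

Otherwise $\Diamond\hat a\to\hat a$ holds on $Q$. It also holds outside $Z$, so $\Box^*(\Diamond\hat a\to\hat a)$ holds on $Q$. Since $Q\subseteq\Diamond^*\hat a$, the induction axiom gives $a=Q$.

**(Q4)** *Let $a$ be clopen in $X$, and suppose $Q$ meets $\Diamond^*a$. Then $Q$ meets $a$, or some point of $Q$ has a successor in $b=(\Diamond^*a)\setminus Z$.*

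Suppose no point of $Q$ has a successor in $b$. Then $\Diamond b\to b$ holds on $Q$. It holds outside $Z$ because $\Diamond\Diamond^*a\subseteq\Diamond^*a$. By the induction axiom, $Q\cap\Diamond^*b\subseteq Q\cap b=\varnothing$. Take $x\in Q$ and $y\in S(x)\cap a$. Then $y\notin b$, so $y\in Z$, and hence $y\in Q$.

**Step 2: a strongly connected substitute for $Q$.**

For types $s,s'$, write $s\Rightarrow s'$ if there is an edge $xRy$ in $X$ with $t(x)=s$ and $t(y)=s'$. A *core* is a nonempty strongly connected frame $H\in\mathcal C_n$ with a map $\lambda:H\to Q$ satisfying the following, where $t(v)$ means $t(\lambda v)$:

- (i) if $v\to w$, then $t(v)\Rightarrow t(w)$;
- (ii) if $\lambda v\,R_Q\,y$, then $v$ has a successor of type $t(y)$.

We claim that some core contains every type occurring in $Q$.

If $n\le1$, then (Q2) says that no edge of $Q$ leaves a clopen subset of $Q$. By (Q3), $Q$ is a single point. If $n=0$, this point is irreflexive by (Q2). So $Q$ itself is the required core.

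Let $n\ge2$. Define colourings of $Q$ by
$$c_0=t,\qquad c_{i+1}(x)=\big(c_i(x),\,c_i[R_Q(x)]\big).$$
Given $x\in Q$, use (Q1) and Lemma 5 with $c=c_{n-1}$ to obtain a labelled $n$-tree $T_x$. By (2) it satisfies (i) and (ii). It also has the following property for $i\le n-1$:

> (†) If $c_i(\lambda v)=c_i(y)$, then every $R_Q$-path from $y$ of length at most $i$ is matched by a path from $v$ in $T_x$ with the same sequence of types.

This follows by induction on $i$. If $i>0$ and $yR_Qy'$, then $\lambda v$ has an $R_Q$-successor with the same $c_{i-1}$-colour as $y'$. By (2), the label of some successor of $v$ has that colour too.

We now add back edges so that each child $w$ reaches its parent $v$. By (2), some $y\in R_Q(\lambda v)$ has $c(y)=c(\lambda w)$. By (Q2) and (†), the original $T_x$ has a path
$$w=w_0\to\cdots\to w_\ell,\qquad \ell<n,\quad t(w_\ell)=t(v).$$
There are three cases.

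- If $\ell=0$, add the edge $w\to v$. This is a permitted back edge since $n\ge2$.
- If the path leaves the subtree rooted at $w$, it visits $v$ or an ancestor of $v$. So $w$ already reaches $v$.
- Otherwise $w_{\ell-1}$ is a descendant of $v$, at most $\ell$ levels below it. Add the back edge $w_{\ell-1}\to v$.

Each new edge has the same pair of types as an old edge, so (i) is preserved. The result is a strongly connected $n$-tree, and hence a core $H_x$. Its root has type $t(x)$. Since $n-1\ge1$, property (†) shows that $H_x$ contains the type of every $R_Q$-successor of $x$.

Choose a core $H$ with as many types as possible. If it misses a type of $Q$, then (Q3) gives an edge $xR_Qy$ with $t(x)$ present in $H$ and $t(y)$ absent. Identify the root of a disjoint copy of $H_x$ with a vertex of $H$ of type $t(x)$, keeping the label from $H$. The two parts share only one vertex, so each cycle lies within one part. The result is a core with more types, contradicting the choice of $H$. This proves the claim.

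**Step 3: the model.**

Take a core $H$ containing all types of $Q$. Make a variable true at $v\in H$ exactly when it belongs to $t(v)$. For each realised type $s$, add a disjoint model witnessing this, with a point $r_s$ of type $s$. Add an edge $v\to r_s$ whenever $v\in H$ and $t(v)\Rightarrow s$. No new cycles arise, and truth inside the added models is unchanged.

We show by induction that $\varphi\in\Sigma$ holds at $v\in H$ if and only if $\varphi\in t(v)$. Variables and Boolean connectives are immediate.

*Case $\varphi=\Diamond\psi$.* Suppose $v$ has a successor satisfying $\psi$. By the induction hypothesis, $t(v)\Rightarrow s$ for some type $s$ containing $\psi$. So $\Diamond\psi\in t(v)$.

Conversely, let $\lambda v\,R\,y$ with $\psi\in t(y)$. If $y\in Q$, use (ii). Otherwise $t(y)$ is realised, and $v\to r_{t(y)}$.

*Case $\varphi=\Diamond^*\psi$.* Suppose a path from $v$ reaches a point satisfying $\psi$. Stop at its first point outside $H$, or at its end if there is no such point. The type assigned to the stopping point contains $\Diamond^*\psi$. Membership of $\Diamond^*\psi$ passes backwards along $\Rightarrow$, so $\Diamond^*\psi\in t(v)$.

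Conversely, let $\Diamond^*\psi\in t(v)$. By (Q4), and because $H$ contains all types of $Q$, some $w\in H$ either has $\psi\in t(w)$ or has an edge to some $r_s$ with $\Diamond^*\psi\in s$. Since $H$ is strongly connected, $\Diamond^*\psi$ holds at $v$.

Thus every type of $Q$ is realised, contradicting $Q\cap B\ne\varnothing$. ∎

*Proof of Theorem A.* (1) Soundness and the description of the finite frames are Corollary 4. For completeness, apply Proposition 6 to the Lindenbaum algebra, with $\Sigma$ the set of subformulas of a non-theorem.

(2) Every point-generated frame in $\mathcal C_n$ is a bounded morphic image of an $n$-tree. The vertices of the tree are the repetition-free paths from the generating point, each mapped to its endpoint. An edge to a point already on the path becomes a back edge. It goes up fewer than $n$ levels because it closes a cycle. So satisfiability in $\mathcal C_n$ is the same as satisfiability in $n$-trees.

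Record the back edges by fresh variables $b_0,\dots,b_{n-1}$. Replace $\Diamond$ and $\Diamond^*$ by $\langle\pi\rangle$ and $\langle\pi^*\rangle$, where
$$\pi=\mathit{child}\ \cup\ \bigcup_{i<n}(b_i?\,;\mathit{parent}^{\,i}).$$
This is a polynomial reduction to satisfiability of propositional dynamic logic with child and parent programs over finite trees. That problem is in EXPTIME [1].

(3) Suppose a universal sentence fails in a $\mathsf{Circ}_n$-algebra. Then it fails under some valuation in a countable subalgebra. Let $\Sigma$ contain $\psi\leftrightarrow\chi$ for every equation $\psi=\chi$ in the sentence. Such an equation holds exactly when $\psi\leftrightarrow\chi$ belongs to every type that occurs. By Proposition 6, the sentence fails in the complex algebra of a member of $\mathcal C_n$.

Finally, an algebra satisfying the universal theory of a class embeds into an ultraproduct of members of that class [5, Section V.2]. ∎

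## 6. Proof of Theorem B

Let $(X,R)$ be the space of a $\mathsf{wK4}_m$-algebra. The defining axiom is Sahlqvist, so
$$R^{m+1}\subseteq R\cup\mathrm{Id}.\tag{3}$$
Hence $R^*=\bigcup_{i\le m}R^i$, and the algebra is a $\mathsf K^*$-algebra with $S=R^*$.

We use the following result of Shapirovsky and Shehtman [15]; see also [11].

**Fact.** The logic of the strongly connected frames satisfying (3) is locally tabular. In particular, every finitely generated subalgebra of the complex algebra of such a frame is finite.

A partition of a subset of $X$ is *tuned* if for any two cells $a,b$, possibly equal, either $a\subseteq\Diamond b$ or $a\cap\Diamond b=\varnothing$. It *respects* a set $e$ if each cell is contained in $e$ or disjoint from $e$.

**Lemma 7.** Let $Z$ be clopen and closed under predecessors, and let $\mathcal A$ be a finite family of clopen sets. There is a clopen $Y\subseteq Z$ such that:

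- (a) $R^*[Y]\cap Z\subseteq Y$;
- (b) $Z\subseteq\Diamond^*Y$;
- (c) $Y$ has a finite tuned clopen partition respecting every member of $\mathcal A$.

*Proof.* Paths between points of $Z$ stay in $Z$, so we may work in the modal space $Z$. Let $\mathfrak B$ be the modal algebra of subsets of $Z$ generated by the sets $a\cap Z$, for $a\in\mathcal A$. If $U\subseteq Z$ is closed under successors in $Z$, then $b\mapsto b\cap U$ is a homomorphism into the complex algebra of $U$. Denote its image by $\mathfrak B|U$.

Let $Q$ be a top cluster of $Z$. By the Fact, $\mathfrak B|Q$ is finite. Choose a finite set $B_0\subseteq\mathfrak B$ that contains the generators and maps onto $\mathfrak B|Q$. For each basic operation $g$ and each tuple $\bar b$ of arguments from $B_0$, choose an element of $B_0$ that agrees with $g(\bar b)$ on $Q$.

Let $E$ be the clopen set on which all these finitely many agreements hold. Let $U_Q=\Box^*E$, computed in $Z$. This set is clopen, contains $Q$, and is closed under successors in $Z$. The traces of the members of $B_0$ on $U_Q$ are closed under the operations, so $\mathfrak B|U_Q$ is finite.

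The clopen sets $\Diamond^*U_Q$ cover $Z$. Choose a finite subcover, and let $Y$ be the union of the corresponding sets $U_Q$. Then (a) and (b) hold. The algebra $\mathfrak B|Y$ embeds into the product of the chosen algebras $\mathfrak B|U_Q$, so it is finite. Its atoms form the partition required in (c). ∎

*Proof of Theorem B(1).* As in Fine's proof [7], we select points in layers from the top down. Let $X$ be the canonical space of the logic $\Lambda$, and let $\varphi\notin\Lambda$. Let $\mathcal T$ be the finite clopen partition of $X$ according to the subformulas of $\varphi$ true at each point. Put $N=m|\mathcal T|$.

**Construction.** Given clopen sets $Y_j$ with finite partitions, for $j<i$, put
$$D_i=\bigcup_{j<i}Y_j,\qquad G_i=\bigcup_{a\in\mathcal T}\ \bigcup_{\ell=0}^{N}\big(a\cap\Diamond^{\ell m}(a\cap D_i)\big),\qquad Z_i=\Diamond^*(X\setminus G_i).$$
Apply Lemma 7 to $Z_i$ to obtain $Y_i$ and its partition. For $\mathcal A$ take $\mathcal T$ together with the sets $\Diamond b$, where $b$ is a cell of an earlier $Y_j$.

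The sets $G_i$ increase, the sets $Z_i$ decrease, $D_i\subseteq G_i$, and $Z_0=X$.

By (a), a point reachable from $Y_i$ lies in $Y_i$ or outside $Z_i$. In both cases it lies in $G_{i+1}$. Thus $Y_i\cap Z_{i+1}=\varnothing$. Later layers lie in $Z_{i+1}$, which is closed under predecessors. So the layers are disjoint, and no edge leads from a layer to a later one. By the choice of $\mathcal A$, the cells of $Y_0,\dots,Y_{i-1}$ together form a tuned partition of $D_i$.

**Termination.** We show that $Z_N=\varnothing$. Every point of $Z_i$ reaches a point of $Y_i\setminus G_i$: it reaches $Y_i$ by (b), and from there it reaches a point outside $G_i$, which lies in $Y_i$ by (a).

So if $Z_N\ne\varnothing$, there are points
$$y_N\,R^*\,y_{N-1}\,R^*\cdots R^*\,y_0,\qquad y_i\in Y_i\setminus G_i .$$
Join consecutive points by paths of length at most $m$. There are $N+1>m|\mathcal T|$ points. So for some $i>j$, the points $y_i$ and $y_j$ lie in the same $a\in\mathcal T$ and have positions on the joined path that are congruent modulo $m$.

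Then $y_iR^{\ell m}y_j$ for some $\ell\le N$, and $y_j\in a\cap D_i$. Hence $y_i\in G_i$, a contradiction.

**The finite model.** Let $D=D_N$. Since $G_N=X$, the set $D$ meets every member of $\mathcal T$. Since $Y_0\subseteq D$, we have $\Diamond^*D=X$. We claim that
$$D\cap\Diamond a\subseteq\Diamond(a\cap D)\qquad\text{for all }a\in\mathcal T.\tag{4}$$

Let $x\in Y_i$ with $i<N$, and let $xRy$ with $y\in a$. If $y\in Z_i$, then $y\in Y_i\subseteq D$ by (a). Otherwise $y\in G_i$, so there is a path of length $\ell m$ from $y$ to some $z\in a\cap D_i$. This path lies outside $Z_i$, so it avoids $x$. Applying (3) $\ell$ times gives $xRz$. This proves (4).

By (4), restricting the canonical model to $D$ preserves the truth values of the subformulas of $\varphi$. So $\varphi$ fails in the restricted model.

The partition of $D$ is tuned and respects every member of $\mathcal T$. The map sending a point to its cell is therefore a bounded morphism onto a finite frame refuting $\varphi$. The cells are clopen, so the complex algebra of this frame embeds into the relativisation of the Lindenbaum algebra to $D$. Since $\Diamond^*D=X$, the frame validates $\Lambda$. ∎

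*Proof of Theorem B(2).* A system in a clopen subspace is a system in the whole space. By Lemma 2(a), relativisation of $\mathsf{wK4}_m$-algebras therefore preserves the validity of $\mathrm{Cyc}_n$. So $\Lambda+\mathrm{Cyc}_n$ is a cofinal subframe logic, and it has the FMP by part (1). Corollary 4 identifies its finite frames. ∎

## 7. Proof of Proposition C

**(1)** A derivation of $\mathrm{Cyc}_n$ would use only finitely many of the axioms $\mathrm G_k$. Choose a prime $\ell$ larger than $n$ and than all these $k$. Consider the frame on $\mathbb Z/\ell\mathbb Z$ with edges $i\to i\pm1$. It is symmetric and $n\ge2$, so it validates $\mathrm{Ret}_n$.

A refutation of one of these $\mathrm G_k$ would give an infinite path $(x_j)$ such that, among $p_0,\dots,p_{k-1}$, exactly $p_{j\bmod k}$ holds at $x_j$. Since $k\ge3$, we have $x_{j+2}\ne x_j$, so the path never reverses direction. Hence $x_\ell=x_0$, and $k$ divides $\ell$. This is impossible.

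The frame thus validates every axiom used in the derivation. But it refutes $\mathrm{Cyc}_n$ by Corollary 4.

**(2)** Define a frame $\mathfrak F$ on $\mathbb N\cup\{s\}$. For $x,y\in\mathbb N$, let $xRy$ if either $x<y$ and they have different parity, or $x>y$ and they have the same parity. Let $xRs$ exactly when $x$ is odd. The point $s$ has no successors.

On $\mathbb N$ this is a tournament. The successors in $\mathbb N$ of a number $x$ span no cycle: edges within a parity class go down, and edges between the two classes go from the numbers below $x$ to the numbers above $x$.

Let $\Lambda$ be the logic of all induced subframes of $\mathfrak F$. It is Kripke complete. If $\psi\in\Lambda$ and $p$ is a fresh variable, then $p\to\psi^p$ lies in $\Lambda$, where $\psi^p$ is obtained by recursively replacing each $\Diamond\chi$ by $\Diamond(p\wedge\chi)$. So $\Lambda$ is a subframe logic.

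*$\Lambda$ is 3-transitive.* Otherwise some subframe contains a path $x_0R\cdots Rx_4$ that is a shortest path between its endpoints. Then $x_0,x_1,x_2$ lie in $\mathbb N$ and form a cycle, and none of them has an edge to $x_4$. If $x_4\in\mathbb N$, they are all successors of $x_4$. If $x_4=s$, they are all even. In neither case can they form a cycle.

*$\Lambda$ lacks the FMP.* Read $\Diamond^*p$ as $\bigvee_{i\le3}\Diamond^ip$, and put
$$\beta=\Diamond\Box\bot,\qquad\alpha=\Diamond\top\wedge\neg\beta,\qquad\varphi=\alpha\wedge\Box^*\big((\alpha\to\Diamond\beta)\wedge(\beta\to\Diamond\alpha)\big).$$
In $\mathfrak F$, the formulas $\alpha$ and $\beta$ define the even and the odd numbers respectively. So $\varphi$ holds at $0$, and $\neg\varphi\notin\Lambda$.

Suppose $\varphi$ holds at a point $x$ of a subframe $\mathfrak G$. Then $x\in\mathbb N$. No number is a dead end of $\mathfrak G$, since by the tournament property $x$ would see it and so satisfy $\beta$. As $\Diamond\beta$ holds at $x$, the point $s$ belongs to $\mathfrak G$. Hence $\alpha$ and $\beta$ define the even and the odd numbers of $\mathfrak G$.

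Now $\varphi$ gives an infinite path from $x$ of alternating parity, and such a path is increasing. So $\mathfrak G$ contains infinitely many even numbers, and $x$ reaches all of them.

Put $\delta_0=\alpha$ and $\delta_{j+1}=\alpha\wedge\Diamond\delta_j$. The formula $\delta_j\wedge\neg\delta_{j+1}$ holds at the $(j+1)$-st even number of $\mathfrak G$. Therefore
$$\varphi\to\Diamond^*(\delta_j\wedge\neg\delta_{j+1})\ \in\ \Lambda\qquad\text{for every }j.$$
Since $\delta_{j+1}\to\delta_j$ is valid in all frames, the formulas $\delta_j\wedge\neg\delta_{j+1}$ are pairwise incompatible. So $\varphi$ is satisfiable in no finite $\Lambda$-frame. ∎
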